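# The exact Hausdorff measure of the graph of operator scaling stable random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biermé, Meerschaert and Scheffler constructed operator scaling stable random fields and, in the Gaussian case, computed the Hausdorff dimension of their graphs. We determine the exact Hausdorff measure of these graphs, for every scaling matrix. The result covers the Gaussian moving average fields and the harmonizable fields of every index $0<\alpha\le2$. For an explicit gauge, Hausdorff measure on the graph equals a deterministic multiple of lifted Lebesgue measure. Unlike the dimension, the gauge depends on $\alpha$ and on the Jordan structure of the matrix. We also obtain sharp small ball estimates, a Chung law, and the exact gauge of almost every level set.

## 1. Introduction

Let $E$ be a real $d\times d$ matrix. Let $a_1>0$ and $a$ be the smallest and largest real parts of its eigenvalues, let $q=\operatorname{tr}E$, and fix $0<H<a_1$. We write $\lambda$ for Lebesgue measure, $B_r$ for the closed Euclidean ball of radius $r$ about $0$, and
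$$e_x(\xi)=e^{i\langle x,\xi\rangle},\qquad \operatorname{Gr}_gB=\{(x,g(x)):x\in B\}.$$

Biermé, Meerschaert and Scheffler [3] introduced the symmetric $\alpha$-stable fields
$$X_\psi(x)=\operatorname{Re}\int (e_x(\xi)-1)\,\psi(\xi)^{-H-q/\alpha}\,W_\alpha(d\xi),$$
$$X_\varphi(x)=\int\big(\varphi(x-y)^{H-q/\alpha}-\varphi(-y)^{H-q/\alpha}\big)\,Z_\alpha(dy).$$
Here $W_\alpha$ and $Z_\alpha$ are complex isotropic and real symmetric stable random measures with Lebesgue control measure. The functions $\psi,\varphi$ are continuous and positive off $0$, with $\psi(c^{E^t}\xi)=c\psi(\xi)$ and $\varphi(c^Ex)=c\varphi(x)$. The function $\varphi$ must be regular enough for the second integral to exist. Both fields have stationary increments and satisfy $X(c^E\,\cdot)\overset d=c^HX(\cdot)$.

### Previous results

For $\alpha=2$, the graphs of both fields have Hausdorff dimension $d+1-H/a$ [3, Theorem 5.6]. Biermé and Lacaux [4] extended this to $X_\psi$ with $\alpha<2$. They also showed that $X_\varphi$ has no continuous version when $\alpha<2$ and $d\ge2$. Sönmez [15] computed the dimensions for vector-valued fields. Sharp moduli of continuity are known for Gaussian $X_\psi$ [10] and for harmonizable fractional stable motion [1].

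Exact Hausdorff measures have been studied mainly for Gaussian fields with a strong form of local nondeterminism. Following Talagrand's work on the range [16], Xiao [17] proved that the graph of real-valued fractional Brownian motion has positive finite measure for the gauge $r^{d+1-H}(\log\log 1/r)^{H/d}$. Li, Tong and Wang [11] recently transferred this to generalized fractional Brownian motion.

Gauges are also known for ranges of anisotropic Gaussian fields [12], and for level sets of approximately isotropic fields [18] and of certain sectorially nondeterministic fields [7]. Lee and Xiao [9] ask for the gauge of anisotropic level sets, and find it for the stochastic heat equation in the parabolic metric. For Gaussian Chung laws, see [8].

### Results

Let $\nu$ be a Radon measure on $\mathbb R^d\setminus\{0\}$ with $\nu(c^{E^t}A)=c^{-\alpha H}\nu(A)$ for all $c>0$. Let $X$ be a continuous field with
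$$\mathbb E\exp\Big(i\sum_ju_jX(x_j)\Big)=\exp\Big(-\int\Big|\sum_ju_j(e_{x_j}-1)\Big|^\alpha d\nu\Big).\tag{1}$$
Such a field exists (§2.3). By (1), it has stationary increments and satisfies $X(c^E\,\cdot)\overset d=c^HX(\cdot)$. We assume one of the following.

* **(G)** $\alpha=2$, and $\nu$ has a nonzero absolutely continuous part.
* **(S)** $0<\alpha<2$, and $\nu\ge\psi^{-\alpha H-q}\lambda$ for some $\psi$ as above.

This covers every $X_\psi$. It also covers every Gaussian $X_\varphi$ (§2.1), apart from the trivial case $H=q/2$, where $X_\varphi\equiv0$.

Among the complex Jordan blocks of $E$ whose eigenvalue has real part $a$, let $m$ be the largest size. Let $k$ be the number of these blocks of size $m$, counting conjugate blocks separately. Put
$$h=\frac Ha,\qquad\vartheta=\frac1\alpha-\frac12,\qquad\kappa=\frac hk+\vartheta,$$
and, for small $r>0$,
$$\boxed{\ \phi(r)=r^{\,d+1-h}\,\big(\log\tfrac1r\big)^{-(m-1)h}\,\big(\log\log\tfrac1r\big)^{\kappa}.\ }$$
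Let $\mathcal H^\phi$ be the corresponding Hausdorff measure for the Euclidean metric.

**Theorem 1.** *Assume (G) or (S). There is a deterministic constant $c_*\in(0,\infty)$ such that, almost surely,*
$$\mathcal H^\phi(\operatorname{Gr}_XB)=c_*\lambda(B)\qquad\text{for all Borel sets }B\subset\mathbb R^d.$$

**Theorem 2.** *Assume (G) or (S).*

*(a) As $\varepsilon\downarrow0$,*
$$-\log\mathbb P\big(\sup\nolimits_{B_1}|X|\le\varepsilon\big)\asymp\varepsilon^{-1/(H/q+1/\alpha-1/2)}.$$

*(b) There is a deterministic constant $c'\in(0,\infty)$ such that, almost surely,*
$$\liminf_{r\downarrow0}\frac{\sup_{B_r}|X|}{r^h(\log 1/r)^{(m-1)h}(\log\log 1/r)^{-\kappa}}=c'.$$

*(c) Almost surely $X$ has local times: Radon measures $L_v$ carried by $X^{-1}(v)$, with $\lambda(B\cap X^{-1}(I))=\int_IL_v(B)\,dv$. Put $\phi_0(r)=\phi(r)/r$. There is a constant $C$ such that, almost surely, for almost every $v$ and all Borel $B$,*
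$$C^{-1}L_v(B)\le\mathcal H^{\phi_0}(B\cap X^{-1}(v))\le C\,L_v(B).$$

For example, the following planar fields all have graph dimension $3-h$.

| $E$ | Gauge |
|---|---|
| $aI$ | $r^{3-h}(\log\log 1/r)^{h/2+\vartheta}$ |
| $\operatorname{diag}(a_1,a)$ with $a_1<a$ | $r^{3-h}(\log\log 1/r)^{h+\vartheta}$ |
| one $2\times2$ Jordan block | $r^{3-h}(\log 1/r)^{-h}(\log\log 1/r)^{h+\vartheta}$ |

### What is new

Theorem 1 implies the Hausdorff dimension formula of [3, 4]. To our knowledge, it goes beyond the literature in four ways.

1. It treats arbitrary anisotropy in the Euclidean metric.
2. It treats $\alpha<2$. Here Theorems 1 and 2 are new even for harmonizable fractional stable motion on the line.
3. In the Gaussian case it does not assume strong local nondeterminism. The spectral density may vanish on open sets.
4. It gives an identity with a deterministic constant, which sharpens [17] even for real-valued fractional Brownian motion.

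We do not compute $c_*$ or $c'$. For $d=1$, the exponent in Theorem 2(a) agrees with the one found by Samorodnitsky [14] for a different process, sub-Gaussian fractional motion.

The main new steps are a determinant bound for stable densities (Lemma 5), a substitute for strong local nondeterminism (Lemma 7), and the invariance of Hausdorff measure on the graph under Lipschitz drifts (§6). The use of independent frequency bands, and of good and bad points in the covering argument, follows Talagrand [16] and Xiao [17].

## 2. Preliminaries

Replacing $E$ by $E/H$, **we assume from now on that $H=1$**. Thus $a_1>1$ and $h=1/a$. The letters $c,C$ denote positive finite constants that may change from line to line.

Let $\tau$ and $\tau^*$ be the radial parts associated with $E$ and $E^t$ [3, §2]. They are continuous, even, positive off $0$, of polynomial growth, and have compact sublevel sets. They satisfy $\tau(c^Ex)=c\tau(x)$ and $\tau^*(c^{E^t}\xi)=c\tau^*(\xi)$. Condition (S) says that $\nu\ge c(\tau^*)^{-\alpha-q}\lambda$.

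Fix $b\in(1,a_1)$. Since $\|t^E\|\le Ct^b$ for $t\le1$, writing $x$ and $\xi$ in polar coordinates gives
$$|e_x(\xi)-1|\le C\min\{1,\tau(x)\tau^*(\xi)\}^b\le C\tau(x)\tau^*(\xi).\tag{2}$$
The annuli $\mathcal A_j=\{e^j\le\tau^*<e^{j+1}\}$ satisfy $\nu(\mathcal A_j)=e^{-\alpha j}\nu(\mathcal A_0)$. Summing over them gives
$$\|e_x-1\|_{L^\alpha(\nu)}\le C\tau(x).\tag{3}$$

### 2.1. Gaussian moving averages satisfy (G)

Let $g_x\in L^2$ be the kernel of $X_\varphi(x)$, and take Fourier transforms with kernel $e^{i\langle y,\xi\rangle}$. We have $g_{x+x'}=g_x(\cdot-x')+g_{x'}$. Interchanging $x$ and $x'$ gives
$$(e_{x'}-1)\hat g_x=(e_x-1)\hat g_{x'}.$$
Fix $x'\neq0$ and put $F=\hat g_{x'}/(e_{x'}-1)$. Then $\hat g_x=(e_x-1)F$ a.e., for every $x$. By Plancherel, (1) holds with $\nu=c|F|^2\lambda$.

This measure is locally finite off $0$, because every $(e_x-1)F$ is in $L^2$. It is nonzero when $H\ne q/2$. Finally, $g_{c^Ex}(y)=c^{1-q/2}g_x(c^{-E}y)$ gives $F(\xi)=c^{1+q/2}F(c^{E^t}\xi)$ a.e., which is the required homogeneity.

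### 2.2. Euclidean balls

Write $E=E_0+J+N$ with commuting real matrices, where $E_0$ is diagonalizable over $\mathbb R$, $J$ is semisimple with imaginary spectrum, and $N$ is nilpotent. The group $(e^{sJ})$ is bounded. Let $P$ be the spectral projection of $E_0$ for the eigenvalue $a$, and put
$$T=\frac{N^{m-1}P}{(m-1)!},\qquad U=\operatorname{range}T.$$
Then $U$ has dimension $k$, is invariant under $E$ and $J$, and $\operatorname{tr}(E|_U)=ak$.

For $s\ge1$ define $r_s=e^{-as}s^{1-m}$. Expanding the exponential gives
$$A_s:=r_se^{sE}=e^{sJ}T+O(1/s).\tag{4}$$
Fix $R\ge1$ bounding all the norms $\|A_s\|$ and $\|e^{sJ}T\|$. The ratios $r_s/r_{s+1}$ are bounded, and as $s\to\infty$,
$$\phi(r_s)\asymp r_s^{d+1}e^s(\log s)^\kappa.\tag{5}$$

For $Q>1$ and $\sigma>0$, say that a probability measure $\beta$ has *type $(Q,\sigma)$* if
$$\beta(z+\varepsilon^EB_1)\le C_0(\varepsilon/\sigma)^Q\qquad(z\in\mathbb R^d,\ \varepsilon>0).$$
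Constants in estimates for such measures may depend on $Q$ and $C_0$, but not on $\sigma$. By volume, the uniform measure on a fixed ball has type $(q,1)$.

**Lemma 3.** *For large $s$, the uniform measure $\beta_s$ on $B_{r_s}$ has type $(ak,e^{-s})$, with $C_0$ independent of $s$.*

*Proof.* It suffices to take $\varepsilon=e^{-t}$ with $t\ge s$. By (4), $|e^{tE}y|\ge c|y|/r_t$ on the $k$-dimensional space $(\ker T)^\perp$. Hence every section of $z+e^{-tE}B_1$ parallel to this space has diameter at most $Cr_t$. By Fubini,
$$\beta_s(z+e^{-tE}B_1)\le C(r_t/r_s)^k\le Ce^{-ak(t-s)}.\qquad\square$$

### 2.3. Frequency decomposition

We use a form of the LePage conditionally Gaussian representation; compare [4]. If $\alpha=2$, put $\Lambda=\nu$. If $\alpha<2$, put $\Lambda=\sum_lw_l\delta_{\xi_l}$, where $(\xi_l,w_l)$ is a Poisson process with intensity $c_\alpha\nu(d\xi)\,w^{-1-\alpha/2}dw$ on $w>0$. With the right constant $c_\alpha$, in both cases
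$$\mathbb E\exp\Big(-\int f\,d\Lambda\Big)=\exp\Big(-\int f^{\alpha/2}d\nu\Big)\qquad(f\ge0).\tag{6}$$

Given $\Lambda$, let $X_j$, $j\in\mathbb Z$, be independent continuous Gaussian fields, where $X_j$ is defined by (1) with exponent $2$ and measure $\Lambda|_{\mathcal A_j}$. The $X_j$ are also independent unconditionally. The variables
$$Z_j=e^j\Lambda(\mathcal A_j)^{1/2}$$
are i.i.d. They are constant if $\alpha=2$; otherwise $Z_j^2$ is positive $\alpha/2$-stable. Set
$$p=\alpha/2,\qquad\eta=\min(b-1,1/2),\qquad\gamma=1/(5a).$$
Then $\mathbb EZ_j^p<\infty$. So the variables $\bar Z_s=\sum_je^{-\eta|j-s|}Z_j$, $s\in\mathbb Z$, are finite and identically distributed.

Write $\|\cdot\|_\Lambda$ for the $L^2$ norm conditional on $\Lambda$. By (2),
$$\|X_j(x)-X_j(y)\|_\Lambda\le Ce^{-j}Z_j\min\{1,e^j\tau(x-y)\}^b.\tag{7}$$
Let $[g]_{s,z}$ be the $\gamma$-Hölder seminorm on $B_R$ of the function $y\mapsto e^sg(z+e^{-sE}y)$.

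**Lemma 4.** *For all integers $j,s$, all $z\in\mathbb R^d$ and all $w\ge0$,*
$$\big\|[X_j]_{s,z}\big\|_\Lambda\le Ce^{-\eta|j-s|}Z_j,\qquad
\mathbb E\Big(\sum_{|j-s|\ge w}[X_j]_{s,z}\Big)^p\le Ce^{-\eta pw}.$$

*Proof.* By (7), the increment of the rescaled field between $y,y'\in B_R$ has conditional standard deviation at most
$$Ce^{s-j}Z_j\min\{1,e^{j-s}\tau(y-y')\}^b\le Ce^{-\eta|j-s|}Z_j\,\tau(y-y')^{1/2}.$$
Since $4\gamma<1/a$, we have $\tau(y)\le C|y|^{4\gamma}$ on bounded sets [3, Lemma 2.1]. The quantitative Kolmogorov criterion for Gaussian fields gives the first bound. The second follows from conditional Jensen and the subadditivity of $t\mapsto t^p$. $\square$

Thus $\sum_jX_j$ converges locally uniformly, and by (6) its law is (1). We take $X=\sum_jX_j$.

For every $n$, **the field $\sum_{j<n}X_j$ is almost surely $C^1$**. Indeed, its conditional spectral measure has bounded support, and
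$$\int_{\tau^*<1}|\xi|^2d\Lambda\le C\sum_{j<0}e^{2(b-1)j}Z_j^2<\infty.$$
Its conditional mean-square gradient is therefore a stationary Gaussian field with finite, compactly supported spectral measure, and so has a continuous version.

## 3. Joint densities and sojourn moments

We use Ball's geometric form of the Brascamp–Lieb inequality [2]. If unit vectors $\omega_i\in\mathbb R^n$ and numbers $c_i>0$ satisfy $\sum_ic_i\omega_i\omega_i^t=I$, then for integrable $F_i\ge0$,
$$\int_{\mathbb R^n}\prod_iF_i(\langle u,\omega_i\rangle)^{c_i}du\le\prod_i\Big(\int_{\mathbb R}F_i\Big)^{c_i}.$$
Ball applied this to volumes of unit balls of subspaces of $L^p$ in isotropic position. We need a version that requires only a determinant.

**Lemma 5.** *Let $\mu$ be a measure and $v$ a measurable $\mathbb R^n$-valued function with $|v|\le1$. Suppose that $G=\int vv^td\mu$ is finite and nonsingular. Then, for $0<\alpha\le2$,*
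$$\int_{\mathbb R^n}\exp\Big(-\int|\langle u,v\rangle|^\alpha d\mu\Big)du\le K_\alpha^n(\det G)^{-1/\alpha},\qquad K_\alpha=\int_{\mathbb R}e^{-|t|^\alpha}dt.$$

*Proof.* Let $\Gamma$ be the image of $|v|^2\mu$ under $v/|v|$. Then $G=\int\theta\theta^td\Gamma$ and $\int|\langle u,v\rangle|^\alpha d\mu\ge\int|\langle u,\theta\rangle|^\alpha d\Gamma$. By weak approximation and Fatou's lemma, it suffices to treat a finite sum $\Gamma=\sum_im_i\delta_{\theta_i}$.

Put
$$t_i=|G^{-1/2}\theta_i|^2,\qquad\omega_i=t_i^{-1/2}G^{-1/2}\theta_i,\qquad c_i=m_it_i.$$
Then $\sum c_i\omega_i\omega_i^t=I$ and $\sum c_i=n$. Substitute $u\mapsto G^{-1/2}u$, and apply Brascamp–Lieb with $F_i(y)=\exp(-t_i^{\alpha/2-1}|y|^\alpha)$. The integral is at most
$$(\det G)^{-1/2}K_\alpha^n\exp\Big(\vartheta\sum_im_it_i\log t_i\Big).$$

Let $(b_l)$ be an orthonormal eigenbasis of $G$, with eigenvalues $g_l$. Then $t_i=\sum_l\langle\theta_i,b_l\rangle^2g_l^{-1}$ is a convex combination of the $g_l^{-1}$. By convexity of $t\log t$,
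$$\sum_im_it_i\log t_i\le\sum_l\sum_im_i\langle\theta_i,b_l\rangle^2g_l^{-1}\log g_l^{-1}=-\log\det G.$$
Since $\vartheta\ge0$ and $\vartheta+1/2=1/\alpha$, the lemma follows. $\square$

For $x_1,\dots,x_n\in\mathbb R^d$, put $x_0=0$ and
$$\mathcal I(x_1,\dots,x_n)=\int_{\mathbb R^n}\mathbb E\,e^{i\sum_ju_jX(x_j)}\,du.$$
When this is finite, $(X(x_j))_{j\le n}$ has a density bounded by $(2\pi)^{-n}\mathcal I$. Define $D_j=D_j(x_1,\dots,x_j)$ as follows.

* Under (S), $D_j=\min_{0\le i<j}\tau(x_j-x_i)$.
* Under (G), $D_j$ is the distance in $L^2(\nu)$ from $e_{x_j}-1$ to the real span of the $e_{x_i}-1$, $i<j$.

**Lemma 6.** $\ \mathcal I(x_1,\dots,x_n)\le C^nn^{\vartheta n}\prod_{j=1}^nD_j^{-1}$.

*Proof.* We may assume that all $D_j>0$. Under (G), the Gram determinant formula gives $\mathcal I=\pi^{n/2}\prod D_j^{-1}$.

Assume (S). We first show that, for all scalars $c_i$,
$$\int\Big|e_{x_j}-\sum_{0\le i<j}c_ie_{x_i}\Big|^2(\tau^*)^{-2-q}d\xi\ge cD_j^2.\tag{8}$$
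This is Gaussian strong local nondeterminism [10]; we recall the standard proof, which goes back to Kahane. By scaling, assume $D_j=1$. Fix a smooth $\chi$ supported in $\{\tau<1\}$ with $\chi(0)=1$, and write $\chi(x)=\int e_x\check\chi\,d\xi$. Then
$$1=\int\Big(e_{x_j}-\sum_ic_ie_{x_i}\Big)\,\overline{e_{x_j}}\,\check\chi\,d\xi.$$
Since $\int|\check\chi|^2(\tau^*)^{2+q}d\xi<\infty$, Cauchy–Schwarz gives (8).

Let $i(j)<j$ attain the minimum defining $D_j$, and put $f_j=(e_{x_j}-e_{x_{i(j)}})/D_j$. A triangular change of variables gives
$$\mathcal I=\prod_jD_j^{-1}\int_{\mathbb R^n}\exp\Big(-\int\Big|\sum_ju_jf_j\Big|^\alpha d\nu\Big)du.$$
By (2), the vector $f=(f_j)$ satisfies $|f|\le w$, where $w=C\sqrt n\,\tau^*$.

Apply Lemma 5 on two disjoint copies of $\mathbb R^d\setminus\{0\}$, each carrying the measure $\frac12w^\alpha\nu$. Take $v=\operatorname{Re}f/w$ on one copy and $v=\operatorname{Im}f/w$ on the other. Since $|z|^\alpha\ge\frac12(|\operatorname{Re}z|^\alpha+|\operatorname{Im}z|^\alpha)$, the last integral is at most $K_\alpha^n(\det G)^{-1/\alpha}$, where
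$$u^tGu=\frac12\int\Big|\sum_ju_jf_j\Big|^2w^{\alpha-2}d\nu\ \ge\ cn^{\alpha/2-1}\int\Big|\sum_ju_jf_j\Big|^2(\tau^*)^{-2-q}d\xi.$$
The matrix $G$ is finite because $|f|^2w^{\alpha-2}\le|f|^\alpha$. By (8) and the Gram determinant formula, $\det G\ge(cn^{\alpha/2-1})^n$. This gives the claim. $\square$

**Lemma 7.** *Fix $x_1,\dots,x_{j-1}$. For each $\varepsilon>0$, the set $\{x_j:D_j\le\varepsilon\}$ is covered by at most $Cj$ translates of $(C\varepsilon)^EB_1$. Consequently, if $\beta$ has type $(Q,\sigma)$ and $0<t<Q$, then*
$$\int D_j^{-t}\,\beta(dx_j)\le C_t\,(j^{1/Q}/\sigma)^t.\tag{9}$$

*Proof.* Under (S), the covering assertion is immediate.

Under (G), choose a bounded Borel set $K$ of positive Lebesgue measure on which $\nu\ge c\lambda$. In the complex Hilbert space $L^2(K,\lambda/\lambda(K))$, let $g(x)$ be the norm of the orthogonal projection of $e_x$ onto the span of $e_{x_0},\dots,e_{x_{j-1}}$. Then
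$$D_j^2\ge c\,(1-g(x_j)^2).$$
Applying Plancherel to each element of an orthonormal basis of that span gives
$$\int_{\mathbb R^d}g(x)^2dx\le(2\pi)^dj/\lambda(K).$$
Moreover, $g$ is Lipschitz with constant $\sup_K|\xi|$. Hence every $1$-separated subset of $\{g\ge1/2\}$ has at most $Cj$ points. So for some fixed $c_0>0$, the set $\{D_j\le c_0\}$ is covered by $Cj$ unit balls. The covering assertion follows, since $D_j(c^Ex_1,\dots,c^Ex_j)=cD_j(x_1,\dots,x_j)$.

In both cases $\beta\{D_j\le\varepsilon\}\le\min\{1,Cj(\varepsilon/\sigma)^Q\}$. Integrating against $t\varepsilon^{-t-1}d\varepsilon$ gives (9). $\square$

**Proposition 8.** *If $\beta$ has type $(Q,\sigma)$, then for all integers $n\ge1$ and all $\varepsilon>0$,*
$$\mathbb E\big[\beta\{x:|X(x)|\le\varepsilon\}^n\big]\le\big(C\varepsilon\sigma^{-1}n^{1/Q+\vartheta}\big)^n.$$

*Proof.* The left side is at most $(\varepsilon/\pi)^n\int\mathcal I\,d\beta^{\otimes n}$. Apply Lemma 6, and integrate successively in $x_n,\dots,x_1$, using (9) with $t=1$. $\square$

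## 4. Small balls and good scales

**Proposition 9.** *Let $W\ne\{0\}$ be an $E$-invariant subspace, and let $Q=\operatorname{tr}(E|_W)$. For small $\varepsilon>0$,*
$$\mathbb P\Big(\sup_{W\cap B_R}|X|\le\varepsilon\Big)\ge\exp\big(-C\varepsilon^{-1/(1/Q+\vartheta)}\big).$$

*Proof.* Fix an integer $\ell\ge1$, and put $M=e^{Q\ell}$ and $\omega=\eta/2\le1/4$.

*Step 1: making $\Lambda$ small.* We find a $\Lambda$-measurable event of probability at least $e^{-CM}$ on which
$$Z_j\le Cz_j\quad\text{for all }j,\qquad\text{where }z_j=M^{-\vartheta}e^{\omega|j-\ell|}.\tag{10}$$
For $\alpha=2$ this holds surely. For $\alpha<2$, (6) gives
$$\mathbb P(Z_0\le z)\ge e^{-\nu(\mathcal A_0)t^{\alpha/2}}-e^{-tz^2}\qquad(t>0).$$
Taking $t$ to be a large constant times $z^{-4/(2-\alpha)}$, we get $-\log\mathbb P(Z_0\le z)\le Cz^{-1/\vartheta}$ for $z\le1$. For $z>1$, Markov's inequality and $\mathbb P(Z_0\le1)>0$ give $-\log\mathbb P(Z_0\le z)\le Cz^{-p}$. By independence,
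$$-\log\mathbb P(Z_j\le z_j\text{ for all }j)\le CM\sum_je^{-\omega|j-\ell|/\vartheta}+C\sum_{z_j>1}z_j^{-p}\le CM.$$

*Step 2: chaining.* Put $\mathcal T_0=\{0\}$. For $i\ge1$, let $\mathcal T_i$ be the image under $e^{-iE}$ of a maximal $1$-separated subset of $e^{iE}(W\cap B_R)$. The balls of radius $1/2$ in $W$ about these separated points lie in $e^{iE}(W\cap B_C)$. Comparing volumes gives $\#\mathcal T_i\le Ce^{Qi}$. The union of the $\mathcal T_i$ is dense in $W\cap B_R$.

Link each $x\in\mathcal T_i$, $i\ge1$, to a point $x'\in\mathcal T_{i-1}$ with $\tau(x-x')\le Ce^{-i}$. By (7), on the event (10),
$$\|X(x)-X(x')\|_\Lambda\le Ce^{-i}\bar Z_i\le C_1M^{-\vartheta}e^{-i+\omega|i-\ell|}.$$
Consider the event that, for every $i\geq1$, every link at level $i$ satisfies
$$|X(x)-X(x')|\le C_1M^{-\vartheta}e^{-\ell-\omega|i-\ell|}.$$
On this event, $\sup_{W\cap B_R}|X|\le CM^{-\vartheta-1/Q}$.

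The Khatri–Šidák inequality states that $\mathbb P(\bigcap_l\{|Y_l|\le t_l\})\ge\prod_l\mathbb P(|Y_l|\le t_l)$ for centered jointly Gaussian $Y_l$. Let $\mathcal N$ be standard normal. On (10), minus the logarithm of the conditional probability of our event is therefore at most
$$CM\sum_{t\in\mathbb Z}e^{Qt}\Big(-\log\mathbb P\big(|\mathcal N|\le e^{t-2\omega|t|}\big)\Big)\le CM.$$
The series converges because its terms are $O(|t|e^{Qt})$ as $t\to-\infty$ and decay doubly exponentially as $t\to+\infty$.

Thus $\mathbb P(\sup_{W\cap B_R}|X|\le CM^{-\vartheta-1/Q})\ge e^{-CM}$. Take the least $\ell$ for which the threshold is at most $\varepsilon$. $\square$

Define the normalized oscillation
$$O_s(z)=e^s\sup_{|x|\le r_s}|X(z+x)-X(z)|.$$
Since $B_{r_s}=e^{-sE}A_sB_1\subset e^{-sE}B_R$, we have $O_s(z)\le R^\gamma[X]_{s,z}$. By Lemma 4, for integers $s\ge1$,
$$\|O_s(z)\|_\Lambda\le C\bar Z_s.\tag{11}$$

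**Proposition 10.** *There is a constant $K$ such that, for all large integers $n$ and all $z$,*
$$\mathbb P\big(O_s(z)>4K(\log n)^{-\kappa}\text{ for all integers }s\in[n,2n]\big)\le n^{-2}.$$

*Proof.* We may take $z=0$. Put $\varepsilon=K(\log n)^{-\kappa}$ and $\delta=\gamma p/2<1/4$. Apply Proposition 9 with $W=U$, for which $1/Q+\vartheta=\kappa$. If $K$ is large enough, then for all large $n$,
$$\mathbb P\big(\sup\nolimits_{U\cap B_R}|X|\le\varepsilon\big)\ge n^{-\delta}.$$
By scaling, $O_s(0)$ has the law of $\sup_{|y|\le1}|X(A_sy)|$. By (4), the latter is at most
$$\sup\nolimits_{U\cap B_R}|X|+Cs^{-\gamma}[X]_{0,0}.$$
Since $\mathbb E[X]_{0,0}^p<\infty$, for large $n$ and $s\ge n$ we obtain
$$\mathbb P(O_s(0)\le2\varepsilon)\ge n^{-\delta}-Cn^{-2\delta}\varepsilon^{-p}\ge\tfrac12n^{-\delta}.$$

Let $w=\lfloor\sqrt n\rfloor$, and let $s_i=n+2iw$ for $0\le i\le\sqrt n/2$. Define $O^{(i)}$ in the same way as $O_{s_i}(0)$, but with $X$ replaced by $\sum_{|j-s_i|<w}X_j$. The frequency bands are disjoint, so the $O^{(i)}$ are independent. By Lemma 4,
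$$\mathbb P\big(|O^{(i)}-O_{s_i}(0)|>\varepsilon\big)\le C\varepsilon^{-p}e^{-\eta pw}\le e^{-c\sqrt n}.$$
Hence $\mathbb P(O^{(i)}\le3\varepsilon)\ge n^{-\delta}/3$. The probability that every $O_{s_i}(0)$ exceeds $4\varepsilon$ is then at most
$$\exp(-n^{1/2-\delta}/6)+ne^{-c\sqrt n}\le n^{-2}.\qquad\square$$

## 5. Two-sided bounds for the Hausdorff measure

For continuous $g:\mathbb R^d\to\mathbb R$, put $\mathcal H_g(B)=\mathcal H^\phi(\operatorname{Gr}_gB)$. This is a Borel measure. Let $\mu_g$ be the image of $\lambda$ under $x\mapsto(x,g(x))$. Writing $|S|$ for the diameter of $S$, define
$$\Theta_g(x)=\lim_{\delta\downarrow0}\ \sup\Big\{\frac{\mu_g(S)}{\phi(|S|)}:\ S\text{ closed},\ (x,g(x))\in S,\ 0<|S|<\delta\Big\}.$$
The supremum is lower semicontinuous in $x$, as one sees by enlarging $S$ slightly. So $\Theta_g$ is Borel. The next lemma is classical [5, §2.10]; we include a proof.

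**Lemma 11.** *Let $A$ be Borel and $t>0$.*

1. *If $\Theta_g<t$ on $A$, then $\lambda(A)\le t\,\mathcal H_g(A)$.*
2. *If $\Theta_g>t$ on $A$, then $t\,\mathcal H_g(A)\le\lambda(A)$.*

*In particular, if $\mathcal H_g\ll\lambda$, then $\mathcal H_g(B)=\int_B\Theta_g^{-1}d\lambda$ for all Borel $B$.*

*Proof.* (1) Let $A^\delta\subset A$ be the set where the supremum at level $\delta$ is less than $t$. Any cover of $\operatorname{Gr}_gA^\delta$ by closed sets $S_i$ of diameter less than $\delta$ satisfies $\lambda(A^\delta)\le t\sum\phi(|S_i|)$. Hence $\lambda(A^\delta)\le t\mathcal H_g(A)$. Let $\delta\downarrow0$.

(2) We may assume that $A$ lies in a bounded open set $V$. The closed sets $S\subset V\times\mathbb R$ with $0<|S|<\delta$ and $\mu_g(S)>t\phi(|S|)$ cover $\operatorname{Gr}_gA$ finely. The Vitali selection gives disjoint members $S_1,S_2,\dots$ such that every member $S$ meets some $S_i$ with $|S|\le2|S_i|$. By disjointness, $t\sum\phi(|S_i|)\le\lambda(V)$.

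For each $n$, the set $\operatorname{Gr}_gA$ is covered by $S_1,\dots,S_n$ together with the closed $2|S_i|$-neighborhoods of the $S_i$, $i>n$. Since $\phi(5r)\le C\phi(r)$, the cost of these neighborhoods tends to $0$ as $n\to\infty$. Now let $\delta\downarrow0$ and take the infimum over $V$.

For the last assertion, apply (1) and (2) on the sets $\{\theta^i\le\Theta_g<\theta^{i+1}\}$, $\{\Theta_g=0\}$ and $\{\Theta_g=\infty\}$, and let $\theta\downarrow1$. $\square$

**Proposition 12.** *Almost surely, $c\lambda\le\mathcal H_X\le C\lambda$, with deterministic constants.*

*Proof.* **Lower bound.** Apply Proposition 8 to $\beta_s$, with $\varepsilon=r_s$ and $n=\lceil\log s\rceil$. By Lemma 3, (5) and Markov's inequality, there is a constant $C_2$ such that
$$\mathbb P\big(\lambda\{x\in B_{r_s}:|X(x)|\le r_s\}>C_2\phi(r_s)\big)\le e^{-2n}\le s^{-2}.\tag{12}$$
Borel–Cantelli along integers $s$ gives $\Theta_X(0)\le C$ almost surely. By stationarity of increments and Fubini, almost surely $\Theta_X\le C$ a.e. Apply Lemma 11(1).

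**Upper bound.** It suffices to show that $\mathcal H_X(\Pi)\le C\lambda(\Pi)$ almost surely for each closed dyadic cube $\Pi$, with $C$ independent of $\Pi$.

For $s\in[n,2n]$, the graph over $z+B_{r_s}$ is covered by at most $1+2e^{-s}O_s(z)/r_s$ sets of diameter at most $3r_s$. By (5), the $\phi$-cost of this cover is at most
$$Cr_s^d(\log n)^\kappa\big(r_se^s+O_s(z)\big),\qquad\text{where }r_se^s\le e^{-(a-1)n}.\tag{13}$$

Let $\mathcal Z$ be a maximal $(r_{2n}/3)$-separated subset of $\Pi$. Call $z\in\mathcal Z$ *good* if $O_{s(z)}(z)\le4K(\log n)^{-\kappa}$ for some integer $s(z)\in[n,2n]$, and *bad* otherwise.

From the balls $z+B_{r_{s(z)}/3}$ with $z$ good, select a disjoint subfamily whose triples cover all of them. For large $n$, the selected balls satisfy $\sum r_{s(z)}^d\le C\lambda(\Pi)$. By (13), the graph over their triples can be covered at cost at most $C\lambda(\Pi)$.

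The rest of $\Pi$ is covered by the balls $z+B_{r_{2n}}$ with $z$ bad. Let $\pi_n$ be the proportion of bad points in $\mathcal Z$. By (13) and Cauchy–Schwarz, the graph over these balls can be covered at cost at most
$$C_\Pi(\log n)^\kappa\,\pi_n^{1/2}\,\Big(\frac1{\#\mathcal Z}\sum_{z\in\mathcal Z}(1+O_{2n}(z))^2\Big)^{1/2}.$$
Proposition 10 gives $\mathbb E\pi_n\le n^{-2}$. By (11), the last factor has conditional $L^2$ norm at most $C(1+\bar Z_{2n})$, so it is tight in $n$. The cost of the bad balls therefore tends to $0$ in probability, and almost surely along a subsequence. The diameters of all the covering sets tend to $0$, so the upper bound follows. $\square$

## 6. Lipschitz drifts and the proof of Theorem 1

Adding a Lipschitz function shears the graph. A shear is not close to an isometry, even at small scales, so in general it changes Hausdorff measure. Here it does not, because $\mu_X$ is locally almost invariant under vertical translations.

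Call a continuous function $g$ with $g(0)=0$ *balanced* if, for every integer $M$,
$$\max\big|\mu_g(\Pi\times I)-\mu_g(\Pi\times I')\big|=o(\phi(\rho))\qquad\text{as }\rho=2^{-n}\to0.$$
The maximum is over half-open dyadic cubes $\Pi\subset B_{M\rho}$ and half-open dyadic intervals $I,I'\subset[-M\rho,M\rho]$, all of side $\rho$.

**Lemma 13.** *Almost surely, $X$ is balanced.*

*Proof.* Fix $\zeta\in(0,1)$ with $1+\zeta<ak$. For $x_1,x_2$ with $D_1,D_2>0$, put
$$\mathcal I_\zeta=\int_{\mathbb R^2}|u_2|^\zeta\,\mathbb E\,e^{iu_1X(x_1)+iu_2X(x_2)}\,du.$$
We claim that
$$\mathcal I_\zeta\le CD_1^{-1}D_2^{-1-\zeta}.\tag{14}$$

Write $f_i=e_{x_i}-1$, and let $\|\cdot\|$ be the quasi-norm of $L^\alpha(\nu)$. Let $t_0\in\mathbb R$ minimize $\|f_2-tf_1\|$, and call the minimum $\Delta$. Minimality and the quasi-triangle inequality give
$$\|u_1f_1+u_2(f_2-t_0f_1)\|\asymp|u_1|\,\|f_1\|+|u_2|\,\Delta.$$
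Hence $\mathcal I(x_1,x_2)\asymp\|f_1\|^{-1}\Delta^{-1}$ and $\mathcal I_\zeta\asymp\mathcal I(x_1,x_2)\,\Delta^{-\zeta}$. We have $\|f_1\|\le CD_1$, by definition under (G) and by (3) under (S). Lemma 6 with $n=2$ now gives $\Delta^{-1}\le CD_2^{-1}$, and (14) follows.

Fix $M$, and take $\Pi,I,I'$ as in the definition. The function $F=1_I-1_{I'}$ satisfies
$$|\hat F(u)|\le2\rho,\qquad|\hat F(u)|\le C_M\rho^{1+\zeta}|u|^\zeta.$$
By Fourier inversion,
$$\big|\mathbb E\,F(X(x_1))F(X(x_2))\big|\le C_M\rho^{2+\zeta}\,\mathcal I_\zeta.$$
Choose the real number $s$ with $r_s=M\rho$. Integrating over $\Pi^2\subset B_{r_s}^2$, and using (14), (9) and Lemma 3, we get
$$\mathbb E\big|\mu_X(\Pi\times I)-\mu_X(\Pi\times I')\big|^2\le C_M\rho^{2d}(\rho e^s)^{2+\zeta}\le C_M\,\phi(\rho)^2\rho^{(1-h)\zeta}.$$
The last step uses (5) and $e^s\le r_s^{-h}$. The number of triples $(\Pi,I,I')$ is bounded in terms of $M$, and $\sum_n2^{-n(1-h)\zeta}<\infty$. Borel–Cantelli finishes the proof. $\square$

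**Lemma 14.** *If $g$ is balanced and $f_1,f_2$ are Lipschitz near $0$, then $\Theta_{g+f_1}(0)=\Theta_{g+f_2}(0)$.*

*Proof.* We may assume $f_1(0)=f_2(0)=0$. Fix $\varepsilon\in(0,1)$. Let $S\ni0$ be a closed set of small diameter $r$, and choose $\rho=2^{-n}\in(\varepsilon r/2,\varepsilon r]$.

Let $\mathcal B$ be the family of dyadic boxes $\Pi\times I$ of side $\rho$ that contain a point $(y,g(y))$ with $(y,g(y)+f_1(y))\in S$. Then
$$\mu_{g+f_1}(S)\le\sum_{\mathcal B}\mu_g(\Pi\times I).$$
For each $\Pi$, choose $v_\Pi\in\rho\mathbb Z$ within $\rho$ of the value of $f_1-f_2$ at a corner of $\Pi$. The shifted boxes $\Pi\times(I+v_\Pi)$ are disjoint.

Suppose that $(y',g(y'))$ lies in a shifted box, and let $y$ be as above for the corresponding original box. Then $|y'-y|\le\sqrt d\,\rho$ and
$$|g(y')+f_2(y')-g(y)-f_1(y)|\le|g(y')-v_\Pi-g(y)|+|v_\Pi+f_2(y')-f_1(y)|\le C\rho.$$
So $(y',g(y')+f_2(y'))$ lies in the closed $C\rho$-neighborhood $S^+$ of $S$. Here $C$ depends only on $d$ and the Lipschitz constants.

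All the original and shifted boxes lie within distance $M\rho$ of $0$, for some $M$ independent of $S$. In particular, their number is bounded. Since $g$ is balanced,
$$\mu_{g+f_2}(S^+)\ge\sum_{\mathcal B}\mu_g\big(\Pi\times(I+v_\Pi)\big)\ge\mu_{g+f_1}(S)-o(\phi(r)),$$
uniformly in $S$. We have $|S^+|\le(1+2C\varepsilon)r$, and $\phi$ is regularly varying of index $d+1-h$. Therefore
$$\Theta_{g+f_2}(0)\ge(1+2C\varepsilon)^{-(d+1-h)}\,\Theta_{g+f_1}(0).$$
Let $\varepsilon\downarrow0$, and then interchange $f_1$ and $f_2$. $\square$

**Proof of Theorem 1.** By Lemma 13, stationarity of increments and Fubini, almost surely $X(x+\cdot)-X(x)$ is balanced for a.e. $x$. Fix such a path that also satisfies Proposition 12, and let $f$ be any locally Lipschitz function.

Lemma 14 gives $\Theta_{X+f}=\Theta_X$ a.e. The shear $(x,v)\mapsto(x,v+f(x))$ is locally Lipschitz, so $\mathcal H_{X+f}\ll\mathcal H_X\ll\lambda$. Lemma 11 now gives
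$$\mathcal H_{X+f}=\mathcal H_X.$$
Take $f=-\sum_{j<n}X_j$, which is $C^1$ by §2.3. We find that, almost surely,
$$\mathcal H_X=\mathcal H_{\sum_{j\ge n}X_j}\qquad\text{for every }n.$$

For a closed cube $\Pi$, the map $g\mapsto\mathcal H_g(\Pi)$ is Borel on $C(\Pi)$. Indeed, the approximating Hausdorff premeasures defined by open covers are upper semicontinuous in $g$. Thus $\mathcal H_X(\Pi)$ agrees almost surely with a tail variable of the independent sequence $(X_j)_{j\ge0}$. By Kolmogorov's zero–one law, it is almost surely constant.

By stationarity of increments, this constant is the same for all dyadic cubes of a given size. Boundaries of cubes are $\mathcal H_X$-null. Additivity therefore gives $\mathcal H_X(\Pi)=c_*\lambda(\Pi)$ for all dyadic cubes, almost surely, and $0<c_*<\infty$ by Proposition 12. Dyadic cubes determine a locally finite Borel measure, so $\mathcal H_X=c_*\lambda$. $\square$

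## 7. Proof of Theorem 2

**(a)** The lower bound on the probability is Proposition 9 with $W=\mathbb R^d$. Proposition 8, applied to the uniform measure on $B_1$, gives
$$\mathbb P\big(\sup\nolimits_{B_1}|X|\le\varepsilon\big)\le(C\varepsilon n^{1/q+\vartheta})^n.$$
Taking $n=\lfloor(eC\varepsilon)^{-1/(1/q+\vartheta)}\rfloor$ gives the upper bound.

**(b)** Proposition 8, applied to $\beta_s$, gives $\mathbb P(O_s(0)\le\varepsilon)\le(C\varepsilon n^\kappa)^n$. Take $n=\lceil\log s\rceil$ and $\varepsilon=n^{-\kappa}/(Ce^2)$. Borel–Cantelli shows that $\liminf_s(\log s)^\kappa O_s(0)>0$ along the integers. Proposition 10 and Borel–Cantelli show that this lower limit is finite.

By monotonicity of $\sup_{B_r}|X|$ between consecutive radii $r_s$, the lower limit in (b) is also positive and finite. Since $h<1$, it is unchanged when a $C^1$ function vanishing at $0$ is added to $X$. The zero–one law makes it constant.

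**(c)** Let $\beta$ be the uniform measure on a fixed ball. By Lemma 6 and (9), applied to the translates of $\beta$,
$$\mathbb E\int_{\mathbb R}\Big|\int e^{iuX(x)}\beta(dx)\Big|^2du=\iint\mathcal I(x-y)\,\beta(dx)\,\beta(dy)<\infty.$$
So the occupation measures of bounded sets are absolutely continuous; this is Berman's criterion [6]. Disintegration gives the measures $L_v$.

*Lower bound.* By Lebesgue differentiation, for a.e. $v$ the measures $\frac i2\lambda|_{\{|X-v|\le1/i\}}$ converge vaguely to $L_v$ as $i\to\infty$. For such $v$ and $x\in X^{-1}(v)$, the $L_v$-measure of the open ball of radius $r$ about $x$ is at most
$$\ell(x,r):=\liminf_{i\to\infty}\tfrac i2\,\lambda\{y\in x+B_r:|X(y)-X(x)|\le1/i\}.$$
Proposition 8 and Fatou's lemma give $\mathbb E\,\ell(0,r_s)^n\le(Cr_s^de^sn^\kappa)^n$. Arguing as in (12), we find that almost surely
$$\limsup_{r\downarrow0}\frac{\ell(x,r)}{\phi_0(r)}\le C\qquad\text{for a.e. }x.$$
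The exceptional set of $x$ is $L_v$-null for a.e. $v$. The argument of Lemma 11(1) then gives $L_v(B)\le C\,\mathcal H^{\phi_0}(B\cap X^{-1}(v))$.

*Upper bound.* We use Eilenberg's slicing argument [13, Theorem 7.7]. Let $\Pi$ be a closed dyadic cube and $I$ an interval. If closed sets $S_i$ cover $\operatorname{Gr}_X(\Pi\cap X^{-1}(I))$, then their sections at height $v\in I$ cover $\Pi\cap X^{-1}(v)$. The heights met by $S_i$ form a set of measure at most $|S_i|$. Integrating in $v$, and using Fatou's lemma and Theorem 1, we get
$$\int_I\mathcal H^{\phi_0}(\Pi\cap X^{-1}(v))\,dv\le\mathcal H_X(\Pi\cap X^{-1}(I))=c_*\int_IL_v(\Pi)\,dv.$$
Hence, for a.e. $v$, we have $\mathcal H^{\phi_0}(\Pi\cap X^{-1}(v))\le c_*L_v(\Pi)$ for all closed dyadic cubes. Every open set is a union of such cubes with overlap at most $2^d$. Outer regularity of $L_v$ extends the bound to all Borel sets, with constant $2^dc_*$. $\square$
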